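# Penalized empirical likelihood in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahiri and Mukhopadhyay obtained limit laws for a penalized empirical likelihood ratio of a $p$-dimensional mean. They assumed one of three correlation models, eight or twelve moments and, in the ergodic cases, a polynomial bound such as $p=o(n^2)$. We prove a single approximation for arbitrary correlation matrices under fourth-moment conditions. We find the exact threshold at which it fails, and a corrected law that holds beyond that threshold with no bound on $p$. We also give a calibration that requires no resampling block size or dependence parameter.

## 1. The statistic and previous results

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^p$ with mean $\mu$. Their law and $p$ may depend on $n$, and all limits are as $n\to\infty$. Put
$$Y_{ij}=\frac{X_{ij}-\mu_j}{\operatorname{sd}(X_{1j})},\qquad s_j^2=\frac1n\sum_i(Y_{ij}-\bar Y_j)^2,\qquad \delta_j=s_j^{-2}1\{s_j>0\},$$
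and let $R=(\rho_{jl})=EY_1Y_1'$. Fix $c>0$. The negative log penalized empirical likelihood ratio of [LM] is
$$K=\min_{\pi_i>0,\ \sum\pi_i=1}\Big\{-\sum_i\log(n\pi_i)+\frac{cn}{p}\sum_j\delta_j\Big(\sum_i\pi_iY_{ij}\Big)^2\Big\}.$$
By scale invariance, it can be computed from the $X_i-\mu$.

To my knowledge, the best results for $K$ are still those of [LM].

* **Non-ergodic case** (Theorem 3.1). Here $\rho_{jl}=\rho_0(j/p,l/p)$ for a regular kernel with $4c^2\iint\rho_0^2<1$. With eight moments, $K$ converges to a Gaussian quadratic functional.
* **Short-range dependence** (Theorem 3.2). With mixing coordinates, twelve moments and $p=o(n^2)$, $\sqrt p\,(K-c)$ is asymptotically normal.
* **Long-range dependence** (Theorems 3.3–3.4). For correlations of order $k^{-\alpha}$, limits are stated under polynomial bounds on $p$. For $\alpha<1/2$ the limit is of Rosenblatt type and the bound is $p=o(n^{1/\alpha})$.

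Later empirical likelihood tests use different statistics. They add pseudo-observations and take $p$ proportional to $n$ [CPYZ, CLYZ], or reduce the problem to two estimating equations [PQW].

For the *unstudentized* sum of squares, Wang and Xu [WX] proved a Gaussian quadratic-form approximation for arbitrary covariances under bounded directional kurtosis. For studentized sums, normal limits are known under spectral conditions [SD, PA], or under mixing with $p=o(n^6)$ after a bias expansion [GCBL]. The new step here is to control both studentization and the likelihood optimization with bounds that do not deteriorate as $p$ grows.

## 2. Results

### Notation and assumptions

Let $\Theta=R/p$ have eigenvalues $\theta_k$, so that $\sum\theta_k=1$. Put
$$\tau=\|\Theta\|_F\in[p^{-1/2},1],\qquad J=(I+2c\Theta)^{-1},$$
$$\kappa_j=EY_{1j}^3,\qquad \ell_i=\kappa'Y_i/p,\qquad v=E\ell_1^2,\qquad \sigma^2=\tau^2+v/n,$$
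$$t_j^2=n\bar Y_j^2\delta_j,\qquad T=p^{-1}\sum_jt_j^2,\qquad b=ET.$$
Let $\Lambda$ be the smallest constant such that
$$\operatorname{Var}\sum_jf_j(Y_{1j})\le\Lambda\sum_j\operatorname{Var}f_j(Y_{1j})$$
for all square-integrable $f_j$. This is the largest nonlinear correlation eigenvalue, studied in [GZ]. We always have $\|R\|_{op}\le\Lambda\le p$.

The assumptions are as follows.

* **(M)** $EY_{1j}^4\le M$ and $E\delta_j^3\le M$ for all $j$ and all large $n$.
* **(L)** $E(Y_1'RY_1)^2=o(n\|R\|_F^4)$ and $E(Y_1'Y_2)^4=o(n^2\|R\|_F^4)$.
* **(L′)** $E[\ell_1^2;\,|\ell_1|>\epsilon n\sigma]=o(n\sigma^2)$ for each $\epsilon>0$.
* **(D)** $\Lambda=o(n^2p\sigma^2)$.
* **(D′)** $\Lambda=o(n\|R\|_F)$.

Condition (M) weakens the moment conditions of [LM], read for standardized coordinates as in their proofs. Under (M) we have $v\le M\|R\|_{op}/p\le M\tau$, and the other conditions are often automatic.

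1. (L) holds if $n\tau^2\to\infty$. Indeed, $E|Y_1|^4\le Mp^2$ and $Y_1'RY_1\le\|R\|_F|Y_1|^2$.
2. (L) holds for every $p$ if $E(Y_1'Y_2)^4\le C\|R\|_F^4$, by Jensen's inequality. This bound follows from bounded directional kurtosis, $E(u'Y_1)^4\le C(u'Ru)^2$, by conditioning and Minkowski's inequality. Section 7 verifies it for mixing sequences and transformed Gaussian vectors.
3. (L′) holds if $v=o(n\tau^2)$, for example if $\|R\|_{op}=o(n)$.
4. (D) holds if $n\tau\to\infty$ or if $\Lambda=o(n^2)$.

Also, (D) implies (D′). For if $\Lambda/p\le\epsilon(n^2\tau^2+n\tau)$, then $\Lambda/p\le1$ gives $\Lambda/p\le(\sqrt\epsilon+\epsilon)n\tau$.

### The law of $K$

Let $Z\sim N(0,\Theta)$, and let $\xi_k$ be i.i.d. $N(0,1)$ and independent of the data. Define
$$\mathcal Q=cZ'JZ\overset d=\sum_k\frac{c\theta_k}{1+2c\theta_k}\xi_k^2,\qquad \mathcal G=\mathcal Q+c(b-1)-\frac{2c}{\sqrt{np}}\,\kappa'Z.$$
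Write $d(\cdot,\cdot)$ for the Kolmogorov distance between laws.

**Theorem 1.** *Assume (M) and (L).*

*(a) If $n\tau\to\infty$, then $d(K,\mathcal Q)\to0$.*

*(b) If (L′) and (D) hold, then $d(K,\mathcal G)\to0$, with no restriction on $p$.*

*(c) For Gaussian data, $d\big(K,\ \mathcal Q+3c/(n-3)\big)\to0$ for every sequence of dimensions and correlation matrices. Here (M) and (L) are automatic.*

*(d) In the settings of (b) and (c), $d(K,\mathcal Q)\to0$ if and only if $n\tau\to\infty$.*

Part (a) covers every $p=o(n^2)$, with no mixing, stationarity or spectral assumption. Part (b) replaces the restriction $p=o(n^2)$ by a condition weaker than $\Lambda=o(n^2)$. Under the short-range assumptions of [LM], $\Lambda$ is bounded, so $p$ is arbitrary.

### Calibration

For $i\ne k$ let $w_j^{ik}=(\sum_{r\ne i,k}Y_{rj}^2)^{-1}$, except that $w_j^{ik}=0$ if the $n-2$ values $Y_{rj}$ are all equal. Define a symmetric $n\times n$ matrix $H$ and two statistics by
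$$H_{ii}=0,\qquad H_{ik}=\frac1p\sum_jY_{ij}Y_{kj}w_j^{ik},\qquad U=\sum_{i,k}H_{ik},\qquad \widetilde K=K-c(T-U).$$
These are all computable from the $X_i-\mu$. The statistic $U$ is a variant of the leave-two-out statistic of [PA]. With $\hat\theta_1,\dots,\hat\theta_n$ the eigenvalues of $H$, put
$$\mathcal Q^*=\sum_kf(\hat\theta_k)\xi_k^2,\qquad f(\theta)=c\theta-\frac{2c^2\theta^2}{1+2c|\theta|}.$$
Let $\hat q$ be the conditional $(1-\alpha_0)$-quantile of $\mathcal Q^*$ given the data, where $0<\alpha_0<1$.

**Theorem 2.** *Assume (M) and (L), and let $p$ be arbitrary.*

*(a) $\sup_x|P(\mathcal Q^*\le x\mid X_1,\dots,X_n)-P(\mathcal Q-c\le x)|\to0$ in probability.*

*(b) Under (D′), $d(\widetilde K,\mathcal Q-c)\to0$ and $P(\widetilde K>\hat q)\to\alpha_0$.*

*(c) Let $K^\dagger=\widetilde K$ if $\|H\|_F\ge n^{-1/2}$, and $K^\dagger=cU$ otherwise. The conclusions of (b) hold for $K^\dagger$ without (D′).*

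Section 7.4 shows that $o$ cannot be replaced by $O$ in (D) or (D′). Both theorems concern the null distribution; power is not studied here.

### The key estimates

Put
$$\eta=(\Lambda/p)^{1/2},\qquad x_i=Y_i/\sqrt p,\qquad z_{ij}=\delta_j^{1/2}x_{ij},\qquad g_i=(z_i-\bar z)'\bar z.$$
Then $T=n|\bar z|^2$, and $\tau\le\eta\le1$ because $\tau^2\le\|\Theta\|_{op}$. Let $H_0$ have zero diagonal and off-diagonal entries $x_i'x_k/n$, and let $U_0$ be the sum of its entries.

In the proofs, $n$ is large and $\|\cdot\|_r$ is the $L^r$ norm. The constants $C,a>0$ may change from line to line. In Sections 3–6 they depend only on $M$ and $c$.

**Proposition 3.** *Under (M) alone, for every $p$ and every joint law of the coordinates,*
$$\|U-U_0\|_2\le C\tau/\sqrt n,\qquad E\|H-H_0\|_F^2\le C\tau^2/n,\tag{1}$$
$$\|T-b-U_0+2\bar\ell\|_2\le C\big(\sqrt{\tau\eta/n}+\eta/n\big),\tag{2}$$
$$b=1+\frac{3+2|\kappa|^2/p+o(1)}{n},\tag{3}$$
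$$E|g|^2\le2\tau^2+C\eta^2/n.\tag{4}$$

The form of the bias in (3) is classical. We need it uniformly under (M).

## 3. Proof of Proposition 3

### 3.1 Two variance inequalities

**Lemma 4.** *If $F_j$ is a function of the column $(Y_{1j},\dots,Y_{nj})$, then*
$$\operatorname{Var}\Big(p^{-1}\sum_jF_j\Big)\le\eta^2\max_j\operatorname{Var}F_j.$$
*For $\psi_j=\psi_j(Y_{1j})$,*
$$p^{-2}\sum_{j,l}|\rho_{jl}\operatorname{Cov}(\psi_j,\psi_l)|\le\tau\eta\max_j\operatorname{Var}\psi_j.\tag{5}$$

*Proof.* Let $D_{ij}$ be the martingale differences of $F_j$ when the rows are revealed in order. Given the earlier rows, $D_{ij}$ is a centered function of $Y_{ij}$. Hence $E(\sum_jD_{ij})^2\le\Lambda\sum_jED_{ij}^2$. Summing over $i$ proves the first claim.

Now center the $\psi_j$ and take $F_j=\psi_j(Y_{1j})\psi_j(Y_{2j})$. This gives $p^{-2}\sum_{j,l}\operatorname{Cov}(\psi_j,\psi_l)^2\le\eta^2\max_j(\operatorname{Var}\psi_j)^2$, and Cauchy–Schwarz yields (5). ∎

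For a function $G$ of the rows, with Hoeffding decomposition $G=\sum_{B\subseteq\{1,\dots,n\}}G_B$, define a norm by
$$N(G)^2=\sum_B(|B|+2)^2EG_B^2.$$
The next lemma is a discrete analogue of the $L^2$ bound for a Skorokhod integral. It allows arbitrary dependence between the columns.

**Lemma 5.** *Let $\varphi_j=\varphi_j(Y_{1j})$ and $\psi_j=\psi_j(Y_{1j})$ be centered. Suppose $G_j^{ik}$ does not depend on rows $i,k$, and $N(G_j^{ik})\le N_0$. Then*
$$E\Big(\sum_j\sum_{i\ne k}\varphi_j(Y_{ij})\psi_j(Y_{kj})G_j^{ik}\Big)^2\le n^2N_0^2\sum_{j,l}|E\varphi_j\varphi_l|\,|E\psi_j\psi_l|.$$
*Similarly, $\|\sum_iY_{ij}G^i\|_2\le\sqrt n\max_iN(G^i)$ if $G^i$ does not depend on row $i$.*

*Proof.* The Hoeffding component of the first sum on a set $B'$ is
$$\sum_{i\ne k\in B'}\sum_j\varphi_j(Y_{ij})\psi_j(Y_{kj})(G_j^{ik})_{B'\setminus\{i,k\}}.$$
Apply Cauchy–Schwarz to the at most $|B'|^2$ pairs $(i,k)$, and sum over $B'$. By independence of the rows, the second moment is at most
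$$\sum_{i\ne k}\sum_{j,l}E\varphi_j\varphi_l\;E\psi_j\psi_l\sum_B(|B|+2)^2E\big[(G_j^{ik})_B(G_l^{ik})_B\big].$$
The innermost sum has modulus at most $N_0^2$. The same argument with one index proves the last claim. ∎

### 3.2 One column

Fix a column, call it $y_1,\dots,y_n$, and drop the index $j$. Put $V=\sum y_i^2$ and $W=\sum y_i/\sqrt V$, with $W=0$ if $V=0$. Then $W^2\le n$, and
$$t^2=W^2+t^2W^2/n\qquad\text{if }s>0.\tag{6}$$
Let $\mathcal E=\{s^2\ge1/8\}$.

**Lemma 6.** *The following hold uniformly under (M).*

*(a) $P(\mathcal E^c)\le Ce^{-an}$ and $\|\delta-1\|_2\le Cn^{-1/2}$.*

*(b) $\|t^2(1+W^2)\|_2\le C$ and $Et^2W^2\to3$.*

*(c) For $F=(y_1-\bar y)\bar y\delta$ and $F^0=n^{-1}y_1\sum_{k\ge2}y_k$, we have $\|F-F^0\|_2\le C/n$.*

*Proof.* (a) We have $ns^2\ge\sum_{i\le n/2}D_i$, where $D_i=(y_{2i}-y_{2i-1})^2/2$ satisfies $Ee^{-\lambda D_i}\le e^{-\lambda+M\lambda^2}$ for $\lambda\ge0$. Chernoff's bound with $\lambda=1/(4M)$ gives the first claim, using only the fourth moment. On $\mathcal E$,
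$$|\delta-1|\le8\min(1,|s^2-1|),\tag{7}$$
and $E(s^2-1)^2\le C/n$. On $\mathcal E^c$, use $E\delta^3\le M$ and Hölder's inequality.

(b) Every moment of $W$ is bounded, as in [GGM]. Indeed, on $\mathcal E$,
$$|W|\le\sqrt{8/n}\,\Big|\sum y_i1\{y_i^2\le n\}\Big|+\Big(\sum1\{y_i^2>n\}\Big)^{1/2}.$$
The first term has bounded moments by Bernstein's inequality and $|Ey_11\{y_1^2\le n\}|\le n^{-1/2}$. The sum in the second term is binomial with mean at most one. On $\mathcal E^c$, use $W^2\le n$.

Since $|\bar y|\le\min_i|y_i|+\sqrt n\,s$, we have $t^2\le2n\delta\min_iy_i^2+2n^2$. Also $E\min_i|y_i|^{32}\le E\prod_{i\le8}y_i^4\le M^8$. Hölder's inequality gives $\|t^2\|_{5/2}\le Cn^2$.

If $W^2\le n/2$, then $t^2\le2W^2$ by (6). The complementary event contributes at most $Cn^3P(W^2>n/2)^{1/10}\le C$ to $\|t^2(1+W^2)\|_2$. This proves the bound.

Along any sequence of marginals satisfying (M), Lyapunov's theorem gives $t^2W^2\Rightarrow\xi_1^4$. The bound just proved supplies uniform integrability.

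(c) We have $F^2\le\sum_i(y_i-\bar y)^2\bar y^2\delta^2=t^2$ and $\|F^0\|_4\le C$. So $\mathcal E^c$ contributes $O(e^{-an})$. On $\mathcal E$, write
$$F-F^0=(y_1^2/n-\bar y^2)\delta+F^0(\delta-1).$$
The first term contributes $O(1/n)$. For the second, put
$$S_1=n^{-1/2}\sum_{k\ge2}y_k,\qquad D=n^{-1}\sum_{k\ge2}\min(y_k^2,2n)-1.$$
If some $y_k^2$ with $k\ge2$ exceeds $2n$, then $D\ge1$. Hence in all cases
$$\min(1,|s^2-1|)\le(2|y_1|+|S_1|)/\sqrt n+|D|.$$
Since $F^0=y_1S_1/\sqrt n$ and $y_1$ is independent of $(S_1,D)$, by (7) it remains to show that $ES_1^2D^2\le C/n$.

We have $|ED|\le C/n$. Let $e_k$ be $\min(y_k^2,2n)$ minus its mean, so that $Ee_1^2\le M$ and $Ey_1^2e_1^2\le Cn$. Expanding the sums gives
$$ES_1^2(D-ED)^2\le n^{-3}\big(nEy_1^2e_1^2+3n^2Ee_1^2\big)\le C/n.\qquad∎$$

**Proof of (4).** We have $g_1=p^{-1}\sum_jF_j$. Also $EF_j^0=0$, and $EF_j=0$ by exchangeability. Finally, $E(p^{-1}\sum_jF_j^0)^2\le\tau^2/n$. Lemmas 4 and 6(c) therefore give $E|g|^2=nEg_1^2\le2\tau^2+C\eta^2/n$.

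### 3.3 A Laplace expansion

We use the standard representation of $1/V$ as a Laplace integral, which factorizes over the rows. For $0\le\lambda\le1$ and a fixed column, put
$$m=m(\lambda)=Ee^{-\lambda y_1^2},\qquad \psi(y)=y(1-e^{-\lambda y^2}),\qquad \beta=E\psi(y_1),\qquad \Pi_{ik}=\prod_{r\ne i,k}e^{-\lambda y_r^2}.$$
For functions $\varphi_1,\varphi_2$, write
$$[\varphi_1,\varphi_2]=\sum_{i\ne k}\varphi_1(y_i)\varphi_2(y_k)\Pi_{ik}.$$
Inside brackets, $y$ denotes the identity function. All integrals below are over $\lambda\in[0,1]$, and their $L^2$ norms are bounded by Minkowski's inequality.

**Elementary bounds.** Since $m$ is decreasing and $0\le m-1+\lambda\le M\lambda^2/2$, we have $m\le e^{-\lambda/(2M)}$ and $|m-e^{-\lambda}|\le M\lambda^2$. Hence
$$|m^{n-2}-e^{-n\lambda}|\le C(n\lambda^2+\lambda)e^{-an\lambda}\le Cn^{-1}e^{-an\lambda}.$$
For $x\ge0$ we have $1-e^{-x}\le\min(x,\sqrt x)$ and $|1-e^{-x}-x|\le x^{3/2}$. Thus
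$$E|\psi|+E\psi^2\le C\lambda,\qquad|\beta-\lambda\kappa|\le M\lambda^{3/2}.$$
It follows that
$$\int m^{n-2}=\frac1n+O(n^{-2}),\qquad n(n-1)\int\beta m^{n-2}=\kappa+O(n^{-1/2}),\tag{8}$$
$$n(n-1)\int\beta^2m^{n-2}=\frac{2\kappa^2}n+O(n^{-3/2}).\tag{9}$$

Let $\nu=\operatorname{Var}e^{-\lambda y_1^2}\le M\lambda^2$. For $B$ disjoint from $\{i,k\}$, the Hoeffding component of $\Pi_{ik}$ on $B$ has second moment $\nu^{|B|}m^{2(n-2-|B|)}$. Also $m^2+\nu=m(2\lambda)\le m$. The binomial theorem gives
$$N(\Pi_{ik}-m^{n-2})^2\le9(n\nu+n^2\nu^2)m^{n-4}.$$
Therefore
$$N(\Pi_{ik}-m^{n-2})\le Cn^{-1/2}e^{-an\lambda},\qquad N(\Pi_{ik})\le Ce^{-an\lambda}.\tag{10}$$
With (8), this gives
$$N\Big(\int\Pi_{ik}-\frac1n\Big)\le Cn^{-3/2}.\tag{11}$$

**Two averages over the columns.** Lemma 5 and (11) give
$$\Big\|p^{-1}\sum_j\int[y,y]_j-U_0\Big\|_2\le C\tau/\sqrt n.\tag{12}$$
Lemma 5, (5) and (10) give
$$\Big\|p^{-1}\sum_j\int[y,\psi-\beta]_j\Big\|_2\le C\int n\sqrt{\tau\eta\lambda}\,e^{-an\lambda}\le C\sqrt{\tau\eta/n}.\tag{13}$$

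**Proof of (2) and (3).** Since $y-\psi(y)=ye^{-\lambda y^2}$,
$$\int[y-\psi,y-\psi]=(W^2-1)(1-e^{-V}).$$
With (6), this gives
$$t^2=1+\int\big([y,y]-2[y,\psi]+[\psi,\psi]\big)+t^2W^2/n+r_0,\tag{14}$$
where $|r_0|\le(n+1)(e^{-n/8}+1_{\mathcal E^c})$. The first two brackets have mean zero, and $E[\psi,\psi]=n(n-1)\beta^2m^{n-2}$. So (9) and Lemma 6 prove (3).

In the expansion of $E[\psi,\psi]^2$, a term with $r\in\{2,3,4\}$ distinct indices has modulus at most $(C\lambda)^rm^{n-4}$. There are $O(n^r)$ such terms. Hence $\|[\psi,\psi]\|_2\le Ce^{-an\lambda}$ and $\|\int[\psi,\psi]\|_2\le C/n$.

Next, $[y,\psi]=[y,\psi-\beta]+\beta[y,1]$, and
$$[y,1]=n(n-1)m^{n-2}\bar y+\sum_iy_i\sum_{k\ne i}(\Pi_{ik}-m^{n-2}).$$
The last sum has $L^2$ norm at most $Cne^{-an\lambda}$, by Lemma 5 and (10). Using $|\beta|\le C\lambda$ and (8), we obtain $\|\int\beta[y,1]-\kappa\bar y\|_2\le C/n$. Thus (14) becomes
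$$t_j^2=1+\int[y,y]_j-2\int[y,\psi-\beta]_j-2\kappa_j\bar Y_j+r_j,\qquad\|r_j\|_2\le C/n.$$
Center this identity and average over $j$. Then (12), (13), Lemma 4 applied to the $r_j$, and $\tau\le\eta$ prove (2).

**Proof of (1).** Write $w=w^{12}$, and let $P_\epsilon=P(w\ge1/\epsilon)$ for $0<\epsilon\le1$. Then $P_\epsilon\le P(y_1^2\le\epsilon)^{n-2}$. If $w\ge1/\epsilon$ and $y_1^2,y_2^2\le\epsilon$, then $0<s^2\le\epsilon$. Therefore
$$P_\epsilon^{\,n/(n-2)}\le P_\epsilon\,P(y_1^2\le\epsilon)^2\le P(\delta\ge1/\epsilon)\le M\epsilon^3.$$
This shows that $\|w\|_{5/2}\le C$ for $n\ge20$.

When the sample variance of $y_3,\dots,y_n$ is at least $1/8$, we have $|w-\int\Pi_{12}|\le Ce^{-n/8}$. The complementary event has probability $O(e^{-an})$, and $0\le\int\Pi_{12}\le1$. Hence $\|w-\int\Pi_{12}\|_2\le Ce^{-an}$. By (11), $\|w-1/n\|_2\le Cn^{-3/2}$.

For any $G_j$ independent of rows 1 and 2,
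$$E\Big(p^{-1}\sum_jY_{1j}Y_{2j}G_j\Big)^2=p^{-2}\sum_{j,l}\rho_{jl}^2EG_jG_l\le\tau^2\max_jEG_j^2.$$
Taking $G_j=w_j^{12}-1/n$ proves the bound for $H$. Taking $G_j=w_j^{12}-\int\Pi_{12,j}$ and summing over pairs shows that $U$ is within $Cn^2\tau e^{-an}$ of $p^{-1}\sum_j\int[y,y]_j$ in $L^2$. Now (12) proves the bound for $U$. ∎

## 4. Reduction to a quadratic form

Put $A=I-J$, so that $0\preceq A\preceq2c\Theta$.

**Lemma 7.** *Under (M) and (D′), $K=cT-cn\bar x'A\bar x+o_P(\tau)$.*

*Proof.* Write $n\pi_i=1+u_i$ and $\phi(u)=u-\log(1+u)$. Then
$$K=\min_{u_i>-1,\ \sum u_i=0}\Big\{\sum_i\phi(u_i)+cn\Big|\bar z+\frac1n\sum_iu_i(z_i-\bar z)\Big|^2\Big\}.\tag{15}$$
For $|e|\le1/2$ and $u>-1$, elementary calculus gives
$$\phi(u)+eu\ge-\phi(e)\ge-e^2,\qquad|\phi(e)-e^2/2|\le|e|^3.\tag{16}$$
By passing to subsequences, it suffices to treat two cases.

*Case 1: $\tau\to0$.* Taking $u=0$ gives $K\le cT$. The penalty in (15) is at least $cT+2c\sum u_ig_i$. Hence, on the event $2c|g|\le1/2$,
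$$0\le cT-K\le4c^2|g|^2.$$
By (4) and (D′), $E|g|^2=o(\tau)$. Also $E\,n\bar x'A\bar x=\operatorname{tr}A\Theta\le2c\tau^2=o(\tau)$. This proves the claim.

*Case 2: $\tau$ is bounded below.* Define
$$S=\frac1n\sum_i(z_i-\bar z)(z_i-\bar z)',\qquad\omega=(I+2cS)^{-1}\bar z,\qquad e_i=2c(z_i-\bar z)'\omega.$$
Then
$$Q_n:=cn\bar z'\omega=cn|\omega|^2+\tfrac12\sum e_i^2\le cT.$$
Suppose $\max|e_i|\le1/2$. The choice $u_i=-e_i$ is feasible and makes the vector in (15) equal to $\omega$. Thus $K\le Q_n+\sum|e_i|^3$.

Conversely, the inequality $|\zeta|^2\ge2\omega'\zeta-|\omega|^2$ bounds the penalty below by $2Q_n-cn|\omega|^2+\sum e_iu_i$. Using (16), we conclude that
$$|K-Q_n|\le\sum|e_i|^3\le2cT\max|e_i|.\tag{17}$$

Since $(\sqrt\delta-1)^4\le(\delta-1)^2$, Lemma 6(a) and Cauchy–Schwarz give $nE|\bar z-\bar x|^2\to0$ and $E|z_1-x_1|^2\to0$. Hence $n^{-1}\sum|z_i-\bar z-x_i|^2=o_P(1)$.

Also $E|x_1|^4\le M$. This gives $\max|x_i|=o_P(\sqrt n)$ and $E\|n^{-1}\sum x_ix_i'-\Theta\|_F^2\le M/n$. Consequently
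$$\|S-\Theta\|_{op}=o_P(1),\qquad\max|z_i-\bar z|=o_P(\sqrt n).$$
As $|\omega|\le|\bar z|=O_P(n^{-1/2})$, we have $\max|e_i|=o_P(1)$. By (17),
$$K=cn\bar z'J\bar z+o_P(1)=cT-cn\bar x'A\bar x+o_P(1).\qquad∎$$

## 5. Proof of Theorem 1

We use the Carbery–Wright inequality [CW]. If $P_2$ is a nonzero polynomial of degree at most two in Gaussian variables, then
$$P(|P_2|\le\epsilon\|P_2\|_2)\le C\sqrt\epsilon,\tag{18}$$
with $C$ absolute. Put $q(x)=x'\Theta x/\tau^2$. Then $Eq(x_1)=1$, and (L) reads
$$Eq(x_1)^2=o(n),\qquad E(x_1'x_2)^4=o(n^2\tau^4).\tag{19}$$

**Lemma 8.** *Let $\iota\in\{0,1\}$, $\sigma_0=\tau$ and $\sigma_1=\sigma$. Assume (L), and also (L′) if $\iota=1$. Then*
$$d\Big(U_0-n\bar x'A\bar x-2\iota\bar\ell+o_P(\sigma_\iota),\ \ Z'JZ-1-\frac{2\iota\,\kappa'Z}{\sqrt{np}}\Big)\to0.$$

*Proof.* We use Lindeberg replacement, as in [WX]. Set
$$\Phi(x_1,\dots,x_n)=\frac1{\sigma_\iota}\Big(\frac1n\sum_{i\ne k}x_i'Jx_k-\operatorname{tr}A\Theta-\frac{2\iota}{n\sqrt p}\sum_i\kappa'x_i\Big).$$
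Since $0\le x'Ax\le2c\tau^2q(x)$, (19) gives $n^{-1}\sum x_i'Ax_i=\operatorname{tr}A\Theta+o_P(\tau)$. So the first variable in the lemma is $\sigma_\iota(\Phi(x)+o_P(1))$.

Let $\gamma_i$ be i.i.d. $N(0,\Theta)$, independent of the data, and take $Z=\sqrt n\,\bar\gamma$. We have $n^{-1}\sum\gamma_i'J\gamma_i=\operatorname{tr}J\Theta+O_P(\tau/\sqrt n)$. So the second variable is $\sigma_\iota(\Phi(\gamma)+o_P(1))$.

Let each $\tilde x_i$ be either $x_i$ or $\gamma_i$. For $i\ne k$,
$$E[(\tilde x_i'J\tilde x_k)^2\mid\tilde x_i]\le\tau^2q(\tilde x_i),\qquad Eq(\tilde x_i)^2=o(n),\qquad E(\tilde x_i'J\tilde x_k)^4=o(n^2\tau^4).$$
If one vector is Gaussian, the last bound follows from the first two. Otherwise it follows from (19), $J=I-A$, and $(x_1'Ax_2)^2\le4c^2\tau^4q(x_1)q(x_2)$.

Replace $x_i$ by $\gamma_i$ one index at a time. The part of $\Phi$ that involves the $i$th argument is linear in it. It equals $\Delta_1+\Delta_2$, where
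$$\Delta_1=\frac2{n\sigma_\iota}\sum_{k\ne i}\tilde x_i'J\tilde x_k,\qquad\Delta_2=-\frac{2\iota\,\kappa'\tilde x_i}{n\sigma_\iota\sqrt p}.$$
The first two moments of $x_i$ and $\gamma_i$ agree. Put $\chi(u)=\min(u^2,|u|^3)$. For a test function with three bounded derivatives, Taylor's formula bounds the cost of step $i$ by a constant times $E\chi(\Delta_1)+E\chi(\Delta_2)$, summed over the two choices of $\tilde x_i$.

Uniformly in $i$, we have $E\Delta_1^2\le4/n$. Conditioning on $\tilde x_i$ gives
$$E\Delta_1^4\le16n^{-4}\big(n\cdot o(n^2)+3n^2\cdot o(n)\big)=o(1/n).$$
So $E|\Delta_1|^3=o(1/n)$ by Cauchy–Schwarz.

Suppose $\iota=1$. If $\tilde x_i=x_i$, then for each $\epsilon>0$,
$$nE\chi(\Delta_2)\le8\epsilon+\frac{4E[\ell_1^2;|\ell_1|>\epsilon n\sigma]}{n\sigma^2}.$$
If $\tilde x_i=\gamma_i$, then $nE\chi(\Delta_2)\le Cn^{-1/2}$.

The total cost therefore tends to zero, uniformly over translates of the test function. The $o_P(1)$ terms do not affect this. Finally, the second variable in the lemma has variance
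$$2\operatorname{tr}(J\Theta)^2+4\iota v/n\ge(1+2c)^{-2}\sigma_\iota^2.$$
By (18), it lies in any interval of length $\epsilon\sigma_\iota$ with probability at most $C\sqrt\epsilon$. Smooth approximation of the indicators of half-lines completes the proof. ∎

**Proof of (a).** Since $\eta\le1$ and $n\tau\to\infty$, (D′) holds. The right side of (2) and $b-1$ are both $o(\tau)$. Also $E\bar\ell^2\le M\tau/n=o(\tau^2)$. Thus $T=1+U_0+o_P(\tau)$. Apply Lemma 7, and then Lemma 8 with $\iota=0$.

**Proof of (b).** Condition (D) says that $\eta/n=o(\sigma)$. Since $\tau\le\sigma$, (2) gives $T=b+U_0-2\bar\ell+o_P(\sigma)$. Apply Lemma 7, and then Lemma 8 with $\iota=1$.

**Proof of (c).** Here $\kappa=0$ and $ns_j^2\sim\chi^2_{n-1}$, so (M) holds and $b=n/(n-3)$. Directional kurtosis equals 3, so (L) holds. By (21) below, $\Lambda\le\|R\|_{op}$, so (D′) holds.

Let $r_j=t_j^2-b-n^{-1}\sum_{i\ne k}Y_{ij}Y_{kj}$. By (2) with $p=1$, $\|r_j\|_2\le Cn^{-1/2}$. The function $r_j$ is centered and even in its column, so its Hermite expansion starts at degree two or higher. Mehler's formula gives $|Er_jr_l|\le C\rho_{jl}^2/n$. Hence $T=b+U_0+O_P(\tau/\sqrt n)$, and we conclude as before.

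**Proof of (d).** Sufficiency is (a). Conversely, suppose $d(K,\mathcal Q)\to0$, so that $d(\mathcal G,\mathcal Q)\to0$.

The sequence $(\mathcal Q-E\mathcal Q)/\tau$ is bounded in $L^2$. Thus $(\mathcal G-E\mathcal Q)/\tau$ is tight, and by (18) it is also bounded in $L^2$. Two $L^2$-bounded sequences whose Kolmogorov distance tends to zero have asymptotically equal means. Hence $(b-1)/\tau\to0$, and (3) forces $n\tau\to\infty$. ∎

## 6. Proof of Theorem 2

Estimating a spectrum from a kernel matrix with deleted diagonal is an idea from [KG]. We need a version in which the kernel changes with $n$. Put $r_k=\theta_k/\tau$ and $\hat r_k=\hat\theta_k/\tau$. We first show that
$$\sum_k\hat r_k^{\,m}-\sum_kr_k^m\to0\quad\text{in probability, for each integer }m\ge2.\tag{20}$$

For $m\ge1$ let $h_m(x,y)=x'\Theta^{m-1}y/\tau^m$. Let $B_m$ have zero diagonal and off-diagonal entries $h_m(x_i,x_k)/n$, so that $B_1=H_0/\tau$. Since $\|\Theta\|_{op}\le\tau$,
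$$Eh_1(x,x_1)h_m(x_1,y)=h_{m+1}(x,y),\qquad Eh_m(x,x_1)^2\le q(x).$$
In particular, $E\|B_m\|_F^2\le1$. For $m\ge2$ we have $h_m(x,y)^2\le q(x)q(y)$. Thus (19) gives, for every $m\ge1$,
$$\epsilon_n:=n^{-1}Eq(x_1)^2+n^{-2}E(h_1h_m)(x_1,x_2)^2\to0.$$

For $i\ne k$, the conditional mean of $(B_1B_m)_{ik}$ given $x_i,x_k$ is $(1-2/n)(B_{m+1})_{ik}$. Its expected conditional variance is at most $n^{-3}Eq(x_1)^2$. Conditioning on $x_i$ gives $E(B_1B_m)_{ii}^2\le\epsilon_n/n$. Therefore $E\|B_1B_m-B_{m+1}\|_F^2\to0$. By induction, $\|B_1^m-B_m\|_F=o_P(1)$.

It follows that
$$\operatorname{tr}B_1^{m+1}=n^{-2}\sum_{i\ne k}(h_1h_m)(x_i,x_k)+o_P(1).$$
The U-statistic on the right has mean $(1-1/n)\sum r_k^{m+1}$ and variance $O(\epsilon_n)$. By (1), $\|H/\tau-B_1\|_F=o_P(1)$. This proves (20).

**Proof of (a).** For fixed real $t$, define
$$\Psi_t(\tau,r)=r^{-2}\Big\{-\tfrac12\log\big(1-2itf(\tau r)/\tau\big)-itcr\Big\}.$$
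We have $f(\tau r)/\tau=cr-2c^2\tau r^2/(1+2c\tau|r|)$. Taylor's formula shows that $\Psi_t$ extends continuously to $[0,1]\times[-2,2]$.

Note that $f(\theta)=c\theta/(1+2c\theta)$ for $\theta\ge0$, that $\sum\theta_k=1$, and that $\sum\hat\theta_k=0$. Hence the characteristic function of $(\mathcal Q-c)/\tau$ and the conditional characteristic function of $\mathcal Q^*/\tau$ are, respectively,
$$\exp\sum_kr_k^2\Psi_t(\tau,r_k)\qquad\text{and}\qquad\exp\sum_k\hat r_k^2\Psi_t(\tau,\hat r_k).$$

The sequence $(\mathcal Q-c)/\tau$ is bounded in $L^2$. Realize all samples on one probability space. Every subsequence has a further subsequence along which $(\mathcal Q-c)/\tau$ converges in law and (20) holds almost surely for all $m$. The limit law is continuous by (18).

Along this subsequence $\sum\hat r_k^2\to1$, so eventually all $|\hat r_k|\le2$. Approximating $\Psi_t$ uniformly by polynomials shows that, almost surely, the two characteristic functions have the same limit for every $t$. The theorems of Lévy and Pólya prove (a).

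**Proof of (b).** Lemma 7 and (1) give
$$\widetilde K=c(U_0-n\bar x'A\bar x)+o_P(\tau).$$
Lemma 8 then gives $d(\widetilde K,\mathcal Q-c)\to0$. By (a), for each small $\epsilon>0$, $\hat q$ lies between the $(1-\alpha_0\pm\epsilon)$-quantiles of $\mathcal Q-c$ with probability tending to one. That law is continuous, so the level statement follows.

**Proof of (c).** It suffices to prove the same expansion for $K^\dagger$ along subsequences. By (20), $\|H\|_F/\tau\to1$ in probability.

If $\tau$ is bounded below, (D′) holds and $P(K^\dagger=\widetilde K)\to1$. If $\tau\to0$, then $n\bar x'A\bar x=o_P(\tau)$, so $cU$ has the required expansion by (1). In that case we may assume that $n\tau\to\infty$ or that $n\tau$ is bounded. In the first subcase (D′) holds, so $\widetilde K$ also has the expansion. In the second, $P(K^\dagger=cU)\to1$. ∎

## 7. Consequences and sharpness

Assume (M) and $p\to\infty$ throughout this section.

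### 7.1 The non-ergodic case

**Corollary 9.** *Suppose that, up to a permutation, $\rho_{jl}=\rho_0(j/p,l/p)$ for a continuous correlation kernel on $[0,1]^2$ with eigenvalues $\vartheta_k$. Then for every $c>0$,*
$$K\Rightarrow\sum_k\frac{c\vartheta_k}{1+2c\vartheta_k}\xi_k^2.$$

*Proof.* We have $\tau^2\to\iint\rho_0^2>0$, so Theorem 1(a) applies. The step kernels that represent $\Theta$ converge to $\rho_0$ in $L^2$, so the ordered eigenvalues converge. Both eigenvalue sequences sum to one, by Mercer's theorem. The convergence therefore holds in $\ell^1$. ∎

This removes conditions (C.3)(i)–(iii) from Theorem 3.1 of [LM], including $4c^2\iint\rho_0^2<1$, and needs four moments rather than eight. The limits agree when the zeroth term of their Neumann series is read as the identity operator.

### 7.2 Mixing coordinates

Let $\varrho(k)$ be the maximal-correlation mixing coefficient of the coordinates, in some ordering. The event-based coefficient $\check\varrho$ of [LM] satisfies $\varrho\le C\check\varrho(1+|\log\check\varrho|)$ [Pe]. So their condition (C.5)$_\alpha$ implies $\varrho(k)\le Ck^{-\alpha'}$ for each $\alpha'<\alpha$.

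We use two known facts.

* Centered variables $\zeta_j$ with $\varrho(k)=O(k^{-\epsilon})$ satisfy $\|\sum_{j\le p}\zeta_j\|_r\le C\sqrt p\max_j\|\zeta_j\|_r$ for $r=2,4$ [Sh, Theorem 1.1].
* Pairing two independent copies of a sequence does not increase $\varrho$ (Csáki–Fischer; see [Br, Section 5]).

**Corollary 10.** *If $\varrho(k)\le Ck^{-\alpha'}$ with $\alpha'>1$, then for every $p\to\infty$,*
$$\frac{K-cb}{\sqrt2\,c\tau}\Rightarrow N(0,1).$$
*The centering $cb$ may be replaced by $c$ if and only if $p=o(n^2)$. Theorem 2(b) applies for every $p$.*

*Proof.* We have $\Lambda\le1+2\sum_k\varrho(k)\le C$. This gives $\tau\asymp p^{-1/2}$, (D) and (L′). The two facts give $E(Y_1'Y_2)^4\le Cp^2$, and hence (L).

In $\mathcal G$ the linear term is $o_P(\tau)$, and $\mathcal Q=c|Z|^2+O_P(\tau^2)$. Since $\|\Theta\|_{op}/\tau\to0$, Lyapunov's theorem applies to $|Z|^2$. The statement about centering follows from (3). ∎

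This extends Theorem 3.2 of [LM] to all $p$, with four moments rather than twelve. Under their condition (C.4)$_\alpha$, the limiting variance of $\sqrt p\,(K-cb)$ is $2c^2\sum_{k\in\mathbb Z}\rho_\alpha(k)^2$. The sum is printed there over $k\ge0$.

For $\alpha\le1$, conditions (C.4)$_\alpha$ and (C.5)$_\alpha$ of [LM] cannot both hold as $p\to\infty$. The first gives $p^{-1}\operatorname{Var}\sum_jY_{1j}\to\infty$. The second bounds this quantity, by Shao's inequality. The following model does allow long-range dependence.

### 7.3 Transformed Gaussian vectors and a new phase

Let $Y_{1j}=f_j(\zeta_j)$, where $\zeta\sim N(0,\Gamma)$ and $\Gamma$ is any correlation matrix. Assume
$$f_j\in C^1,\qquad Ef_j'(\zeta_j)^4\le M,\qquad|Ef_j'(\zeta_j)|\ge1/M.$$
Then (L) and (D′) hold for every $p$ and $\Gamma$, so Theorem 2(b) applies.

To see this, use Hermite expansion and Schur's bound $\|\Gamma^{\circ m}\|_{op}\le\|\Gamma\|_{op}$ for entrywise powers. As in [GZ], they give
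$$\Lambda\le\|\Gamma\|_{op}.\tag{21}$$
The same expansion gives $R\succeq D\Gamma D$, where $D=\operatorname{diag}(Ef_j')$. Hence $\|\Gamma\|_F\le M^2\|R\|_F$, and (D′) follows.

The Maurey–Pisier inequality [Pi, Theorem 2.2] states that
$$\|F(\zeta)-EF(\zeta)\|_4\le\tfrac\pi2\|\nabla F(\zeta)'\tilde\zeta\|_4,$$
where $\tilde\zeta$ is an independent copy of $\zeta$. Apply it to $Y_1'Y_2$ in each of the two rows. With $d_j=f_j'(\zeta_{1j})f_j'(\zeta_{2j})$, we obtain
$$E(Y_1'Y_2)^4\le CE\Big(\sum_jd_j\tilde\zeta_{1j}\tilde\zeta_{2j}\Big)^4\le CE\Big(\sum_{j,l}\Gamma_{jl}^2d_jd_l\Big)^2\le C\|\Gamma\|_F^4.$$
This proves (L).

**Corollary 11.** *In this model, let all $f_j$ equal one fixed function with nonzero skewness $Ef_1(\zeta_1)^3$. Let $(\zeta_j)$ be stationary with correlation asymptotic to $Lk^{-\alpha}$, where $L>0$ and $0<\alpha<1/2$.*

*(i) If $p^\alpha/n\to0$, then $(K-c)/(\sqrt2\,c\tau)$ converges to the unit-variance Rosenblatt law.*

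*(ii) If $p^\alpha/n\to\infty$, then $(K-cb)/(2c\sqrt{v/n})\Rightarrow N(0,1)$, where $v\asymp p^{-\alpha}$.*

*Proof.* By Hermite expansion, the lag-$k$ correlation of $Y_1$ is asymptotic to $(Ef_1')^2Lk^{-\alpha}$. Thus $\tau\asymp v\asymp p^{-\alpha}$.

Part (i) follows from Theorem 1(a) and $\mathcal Q=c|Z|^2+O_P(\tau^2)$. Here we use the Rosenblatt limit for the standardized sum of squares of a stationary Gaussian sequence with such correlations [Ta].

For (ii), (21) gives $\Lambda/p\le Cp^{-\alpha}\le Cn\sigma^2$, so (D) holds. The Maurey–Pisier inequality gives
$$E\ell_1^4\le C\Big(p^{-2}\sum_{j,l}|\Gamma_{jl}|\Big)^2\le Cv^2,$$
so (L′) holds. Finally, $\mathcal Q-c=O_P(\tau)$ and $\tau^2=o(v/n)$. The linear term therefore dominates $\mathcal G-cb$, and Theorem 1(b) gives the result. ∎

So $p\asymp n^{1/\alpha}$ is a true phase boundary for skewed data: beyond it, both the scale and the type of the limit change.

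### 7.4 Sharpness of (D) and (D′)

Take $p=n^2$ and $Y_{ij}=\sqrt2\,I_i\varepsilon_{ij}$. Here the $I_i$ are Bernoulli$(1/2)$, the $\varepsilon_{ij}$ are uniform random signs, and all are independent. Then $R=I$, $\kappa=0$ and $\tau=\sigma=1/n$.

A nonzero $s_j^2$ is at least $1/n$, so the bound on $P(\mathcal E^c)$ gives (M). Also $E(Y_1'Y_2)^4\le12p^2$, so (L) holds, and (L′) is trivial. Since $\Lambda\le n^2$, both (D) and (D′) hold with $O$ in place of $o$.

Let $n_1=\sum I_i$. In (15), take $u_i=-2c/n$ on the nonzero rows and $u_i=2cn_1/(n(n-n_1))$ on the zero rows. The penalty is $c(1-2c/n)^2T$, and $\sum\phi(u_i)=2c^2/n+o_P(1/n)$. Since $T\to1$ in probability,
$$n(K-cT)\le-2c^2+o_P(1).$$

By Proposition 3, $n(T-b)$ and $nU$ are centered and bounded in $L^2$. Hence any weak limit of $n(K-cb)$ or of $n\widetilde K$ has mean at most $-2c^2$. The conclusions of Theorems 1(b) and 2(b) would make both limits $N(0,2c^2)$. Both conclusions therefore fail in this example.
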